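\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Dynamic Linear Matroid Intersection Faster than Recomputation\\
Against an Adaptive Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear matroid intersection under insertions and deletions of elements.
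Each of at most $m$ elements is a pair of vectors in $\F^r$, and one seeks a
largest set of elements whose first vectors are independent and whose second
vectors are independent. The \emph{size} of such a set can be maintained with
$O(r^2)$ field operations per update. For the set itself, no bound better than
the $O(mr^{\omega-1})$ cost of recomputation appears to have been known.

In this paper we show that an optimal set can be maintained explicitly with
$\Ot(mr^{1.01})$ field operations per update, in the worst case and over any
field. In characteristic zero, the recent bound $\omega\le 9/4$ lowers this to
$\Ot(mr^{1+\epsilon})$ for every $\epsilon>0$, which is almost linear in the size
of the instance. The data structure is Monte Carlo randomized and works against
an adaptive adversary.

Its main component is a sensitivity oracle. Given a common base $M$, the oracle
handles a batch of polynomially many changes and reports a new common base
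closest to $M$. It does so within the above bounds even if the two bases are
disjoint.
\end{abstract}

\section{Introduction}\label{s:intro}

Matroid intersection~\cite{Edm70} is one of the central problems of combinatorial
optimization, and in most of its applications both matroids are linear. In this
case we are given a set $E$ of at most $m$ elements, and two vectors
$a_e,b_e\in\F^r$ for each $e\in E$. A set $I\subseteq E$ is a \emph{common
independent set} if each of the families $(a_e)_{e\in I}$ and $(b_e)_{e\in I}$ is
linearly independent. The goal is to find a largest such set. Special cases
include bipartite matching, packing spanning trees, computing the rank of a mixed
matrix~\cite{Mur00}, and problems in network coding~\cite{HKM05}. In the
\emph{fully dynamic} version, an update inserts an element, given by its two
vectors, or deletes one. An optimal set has to be reported after each update. The
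adversary issuing the updates is \emph{adaptive} if it may choose them based on
the sets reported so far.

In the static setting, the augmenting path algorithms of Cunningham~\cite{Cun86}
and of Gabow and Xu~\cite{GX96} were followed by the algebraic algorithm of
Harvey~\cite{Har09}, which takes $O(mr^{\omega-1})$ time.\footnote{Throughout,
time is measured in field operations, and $\omega$ is the exponent of matrix
multiplication. We assume $m\ge r$. The notation $\Ot(\cdot)$ hides factors
polylogarithmic in $m$.} Augmenting paths look well suited to the dynamic setting:
after an update, one such path restores optimality, and it can be found in $O(mr)$
time if the exchange graph is at hand. The difficulty lies in the next update. The
path may exchange $\Theta(r)$ elements, and this is unavoidable already for
matchings in a path graph. The new exchange graph then comes from a change of
basis in $\Theta(r)$ positions, for which the known methods need
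$O(mr^{\omega-1})$ time again. Blikstad, Mukhopadhyay, Nanongkai and
Tu~\cite{BMNT23} access the exchange graph through a dynamic rank oracle instead.
This gives fast algorithms for graphic and several other matroids, but a long path
still takes $\Omega(r)$ oracle operations, and these are expensive for general
linear matroids.

Algebraic methods easily maintain the optimal \emph{value}. It equals the rank of
$\sum_{e\in E}\xi_ea_eb_e^\top$ for random scalars $\xi_e$~\cite{Lov89}, and an
update changes this matrix by a rank-one term. Hence $O(r^2)$ time per update
suffices, and sparse updates can be handled faster~\cite{San04,FF09,BNS19}. Van
den Brand, Kumar and Zhang~\cite{BKZ26} recently showed how to maintain a column
basis and a maximum nonsingular submatrix of a single dynamic matrix, and
Choudhary, Kumar and Saggi~\cite{CKS26} studied determinant-based sensitivity
oracles for matroid parity and related problems. However, a nonsingular submatrix
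of the above sum does not tell us which elements form a solution.

A similar gap between deciding and reporting arises for reachability in digraphs,
where Karczmarz, Mukherjee and Sankowski~\cite{KMS22} showed how to report paths
in subquadratic time against an adaptive adversary. For graphs, time linear in the
input size is attained by a graph search. For two linear matroids it is the first
bound to aim for: we are not aware of any earlier fully dynamic algorithm that
reports an optimal set faster than by recomputing it.

\subsection{Our results}

Our bounds depend on three constants $\omega\in(2,2.5]$, $\kappa\in(0,0.4]$ and
$\eta\ge2$. We require that two $n\times n$ matrices can be multiplied in
$O(n^\omega)$ time. We also require $O(n^\eta)$ time for a product whose three
dimensions are $n$, $n$ and $\lceil n^\kappa\rceil$, in any order. The latter holds
whenever $\eta$ exceeds the rectangular exponent $\omega(1,1,\kappa)$.

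\subsubsection{Fully dynamic linear matroid intersection}

Our main result is the following.

\begin{theorem}\label{t:dynamic}
There exists a data structure that explicitly maintains a maximum common
independent set under insertions and deletions of elements, with
$\Ot(mr^{\omega-1})$ initialization time and
\[
  \Ot\left(mr^{\eta-1}+mr^{\omega-1-\kappa}\right)
\]
worst-case update time. It is Monte Carlo randomized. Over polynomially many
updates issued by an adaptive adversary, all its answers are correct with high
probability.
\end{theorem}

\begin{corollary}\label{c:numbers}
The update time in Theorem~\ref{t:dynamic} can be made $\Ot(mr^{1.01})$ over every
field. Over fields of characteristic zero, it can be made $\Ot(mr^{1+\epsilon})$
for any fixed $\epsilon>0$.
\end{corollary}
\begin{proof}
Over every field we may take $\omega=2.373$~\cite{AW21}, and we have
$\omega(1,1,0.31)=2$ and $\omega(1,1,0.4)<2.011$~\cite{LU18}. The function
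$\omega(1,1,\cdot)$ is convex~\cite{LR83}, so $\kappa=0.373$ and $\eta=2.01$ are
valid. The exponent of matrix multiplication over $\mathbb{C}$ is at most $9/4$ by
the recent preprint~\cite{Ope26}, and the exponent depends only on the
characteristic~\cite{BCS97}. So in characteristic zero we may take $\omega=2.3$,
$\kappa=0.3$ and $\eta=2+\epsilon$.
\end{proof}

For comparison, with the current exponents recomputation takes about $mr^{1.37}$
time over a general field, and about $mr^{1.25}$ time in characteristic zero. Our
gain is thus roughly a factor of $r^{\omega-2}$, and it would vanish if
$\omega=2$. The bound we reach is close to the $O(mr)$ cost of applying the input
matrices to a single vector. For $m=O(r)$, it almost matches the $O(r^2)$ bound
known for the value alone. We do not treat weighted intersection or matroid parity.

The usual reduction from matroid union carries over to the dynamic setting.

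\begin{corollary}\label{c:union}
Let $q=O(1)$, and let each element have $q$ vectors in $\F^r$, defining $q$ linear
matroids. With the guarantees of Theorem~\ref{t:dynamic}, one can maintain disjoint
sets $I_1,\ldots,I_q$ of maximum total size such that $I_j$ is independent in the
$j$-th matroid.
\end{corollary}

\subsubsection{Reporting a common base after a batch of changes}

A common independent set of size $r$ is called a \emph{common base}. We put
\[
  k:=16\lceil r^\kappa\rceil .
\]
Theorem~\ref{t:dynamic} is obtained by periodically rebuilding the following oracle.

\begin{theorem}\label{t:oracle}
An instance $E_0$ with a given common base $M$ can be preprocessed in
$\Ot(mr^{\omega-1})$ time so that the following queries take $\Ot(mr^{\eta-1})$
time. A query consists of at most $k$ insertions and deletions that turn $E_0$ into
an instance $E$ having a common base. The answer is a common base $I$ of $E$
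maximizing $|I\cap M|$.

The oracle is Monte Carlo randomized. It answers polynomially many adaptively
chosen queries correctly with high probability.
\end{theorem}

The query time does not depend on $|I\setminus M|$, which may equal $r$ after a
single deletion. The reason is that the elements can be arranged into levels so that
$I$ differs from $M$ in only $O(k)$ elements per level, and each level interacts with
the distant ones only through $O(k)$ dimensions. This lets us construct $I$ level by
level, without ever computing the exchange graph of an intermediate solution.

\section{Preliminaries}\label{s:prelim}

For an instance $E$, we write $A$ and $B$ for the matrices with columns
$(a_e)_{e\in E}$ and $(b_e)_{e\in E}$. An \emph{$A$-base} is a set $I\subseteq E$
such that $(a_e)_{e\in I}$ is a basis of $\F^r$, and a \emph{$B$-base} is defined
analogously. Elements with $a_e=0$ or $b_e=0$ belong to no solution and are ignored.
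An element that is deleted and inserted again counts as a new one. For a function $f$
on $E$, we put $f(I)=\sum_{e\in I}f(e)$.

We denote by $H[R,S]$ the submatrix of $H$ with rows $R$ and columns $S$. A dot in
place of $R$ or $S$ stands for all rows or all columns. A \emph{row basis} of $H$ is a
set of row indices whose rows form a basis of the row space, and similarly for columns.
A nonsingular matrix is always square, and the $0\times0$ matrix is nonsingular. By the
Cauchy--Binet formula, for $|R|=|S|$ and any scalars $y_e$,
\begin{equation}\label{e:cb}
  \det\Big(\sum_{e\in E}y_ea_eb_e^\top\Big)[R,S]
  =\sum_{I\subseteq E,\ |I|=|R|}\det A[R,I]\cdot\det B[S,I]\cdot\prod_{e\in I}y_e .
\end{equation}

``With high probability'' means with probability at least $1-m^{-d}$, for any desired
constant $d$. Random field elements are drawn uniformly from a set of $m^{O(1)}$ nonzero
elements of $\F$. If $\F$ is too small, we work in an extension of degree $O(\log m)$,
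which preserves independence and costs a polylogarithmic factor. By the Schwartz--Zippel
lemma~\cite{Sch80,Zip79}, polynomially many fixed nonzero polynomials of degree $m^{O(1)}$
are then all nonzero at a random point with high probability.

Multiplication, power series division, multipoint evaluation and interpolation take
$\Ot(r)$ time for polynomials of degree $O(r)$~\cite{GG13}. A column basis of an
$s\times n$ matrix can be found in $O((n+s)s^{\omega-1})$ time. Determinants, inverses
and kernels of $s\times s$ matrices take $O(s^\omega)$ time~\cite{IMH82}. We also use
the following two results.

\begin{theorem}[\cite{Har09}]\label{t:harvey}
A maximum common independent set of $n$ pairs of vectors in $\F^s$ can be found in
$O((n+s)s^{\omega-1})$ time by a Monte Carlo algorithm.
\end{theorem}

We only apply it to instances that have a common base. Its output can then be verified,
so $O(\log m)$ repetitions succeed with high probability.

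\begin{theorem}[\cite{Sto01}]\label{t:frobenius}
Given an $r\times r$ matrix $F$, one can compute in $\Ot(r^\omega)$ time a nonsingular
matrix $T$ and the matrix $\Phi=T^{-1}FT$, such that $\Phi$ is block diagonal and its
blocks are companion matrices.
\end{theorem}

Note that $\Phi$ has $O(r)$ nonzero entries. Note also that $k^2\le k^\omega=O(r)$,
since $\kappa\omega\le1$. We use these bounds without further mention, along with the
following one.

\begin{lemma}\label{l:rect}
If $\min(n_1,n_2)\le r$, then an $n_1\times n_2$ matrix can be multiplied by an
$n_2\times O(k)$ matrix in $O((n_1+n_2)r^{\eta-1})$ time.
\end{lemma}
\begin{proof}
Let $d=\min(n_1,n_2)\ge1$. Cut the first matrix into $O((n_1+n_2)/d)$ blocks of size
$d\times d$, and the columns of the second into $O((r/d)^\kappa)$ groups of size
$\lceil d^\kappa\rceil$. Each block and group give a product of cost $O(d^\eta)$. The
total is $O((n_1+n_2)r^\kappa d^{\eta-1-\kappa})$. This is within the claimed bound
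because $d\le r$ and $\eta\ge1+\kappa$.
\end{proof}

\section{The structure of closest common bases}\label{s:structure}

In this section we fix $E_0$, $M$ and $E$ as in Theorem~\ref{t:oracle}. We multiply $A$
by $A[\cdot,M]^{-1}$ and $B$ by $B[\cdot,M]^{-1}$, which does not affect independence.
From now on the coordinates are indexed by $M$, and for $e\in M$ both $a_e$ and $b_e$
equal the unit vector $u_e$.

Let the \emph{cost} of $e\in E$ be $c(e)=0$ if $e\in M$, and $c(e)=1$ otherwise. We call
a common base of $E$ \emph{closest} if it has the minimum cost, denoted by $\opt$. These
are the valid answers in Theorem~\ref{t:oracle}.

\subsection{Levels}

Take indeterminates $z$ and $x=(x_e)_{e\in E}$, and let
\[
  W=\sum_{e\in E}x_ez^{c(e)}a_eb_e^\top .
\]
We regard rational functions as Laurent series in $z$ with coefficients in $\F(x)$. The
\emph{valuation} $\val$ of a series is the least exponent of $z$ in it, with
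$\val 0=\infty$. The valuation of a vector is the minimum over its entries.
By~\eqref{e:cb}, the monomials of $\det W$ correspond to the common bases of $E$. So $W$
is nonsingular and $\val\det W=\opt$. Define the \emph{levels} of $e\in E$ by
\[
  \alpha(e)=\val(W^{-1}a_e),\qquad \beta(e)=\alpha(e)+c(e).
\]
The vector $\adj(W)a_e$ is nonzero and has degree less than $r$ in $z$, and
$0\le\opt\le r$. Hence $-r\le\alpha(e)<r$.

The next lemma says that the levels form a weight splitting in the sense of
Frank~\cite{Fra81}. Dual solutions have been read off from the degrees of cofactors
before, in algorithms for weighted matching~\cite{San09,CGS15}.

\begin{lemma}\label{l:split}
A set $I\subseteq E$ is a closest common base if and only if it is an $A$-base
maximizing $\alpha(I)$ and also a $B$-base minimizing $\beta(I)$.
\end{lemma}
\begin{proof}
For $e,f\in E$ we have
\[
  \frac{\partial}{\partial x_f}\big(W^{-1}a_e\big)
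  =-z^{c(f)}\cdot\big(b_f^\top W^{-1}a_e\big)\cdot W^{-1}a_f .
\]
The derivative acts on each coefficient of a series separately, so it cannot lower the
valuation. It follows that $\alpha(e)\le c(f)+\val(b_f^\top W^{-1}a_e)+\alpha(f)$, that is,
\begin{equation}\label{e:entry}
  \val\big(b_f^\top W^{-1}a_e\big)\ge\alpha(e)-\beta(f).
\end{equation}
Let $I$ be any $A$-base and $J$ any $B$-base. The determinant of
$B[\cdot,J]^\top W^{-1}A[\cdot,I]$ is a nonzero constant divided by $\det W$, so its
valuation is $-\opt$. By~\eqref{e:entry}, every term of this determinant has valuation at
least $\alpha(I)-\beta(J)$. Thus $\beta(J)-\alpha(I)\ge\opt$ for all such $I$ and $J$.

A closest common base $I^*$ satisfies $\beta(I^*)-\alpha(I^*)=c(I^*)=\opt$. So it
maximizes $\alpha$ over the $A$-bases and minimizes $\beta$ over the $B$-bases. Conversely,
a set with both these properties is a common base of cost $\beta(I^*)-\alpha(I^*)=\opt$.
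\end{proof}

For each integer $t$, let
\begin{align*}
  O_t&=\{e\in E\cap M:\alpha(e)=t\}, & \cA_t&=\spn\{a_e:e\in E,\ \alpha(e)\ge t\},\\
  N_t&=\{e\in E\setminus M:\alpha(e)=t\}, & \cB_t&=\spn\{b_e:e\in E,\ \beta(e)\le t\}.
\end{align*}
The elements with $\alpha(e)=t$ are those of $O_t\cup N_t$. The elements with $\beta(e)=t$
are those of $O_t\cup N_{t-1}$. By Lemma~\ref{l:split} and the optimality of the greedy
algorithm for matroids, $I$ is a closest common base if and only if the following hold for
all $t\in[-r,r]$:
\begin{itemize}
  \item[$(\mathrm{A}_t)$] the vectors $a_e$, $e\in I\cap(O_t\cup N_t)$, form a basis of
    $\cA_t/\cA_{t+1}$;
  \item[$(\mathrm{B}_t)$] the vectors $b_e$, $e\in I\cap(O_t\cup N_{t-1})$, form a basis of
    $\cB_t/\cB_{t-1}$.
\end{itemize}

\subsection{Every level changes little}

We now compare $\cA_t$ and $\cB_t$ with the coordinate subspaces that they contain. Let
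\begin{align*}
  R_t&=M\setminus\bigcup_{i\ge t}O_i, & G_t&=\bigcup_{i\ge t}N_i, & \rho_t&=\rank A[R_t,G_t],\\
  R'_t&=M\setminus\bigcup_{i\le t}O_i, & G'_t&=\bigcup_{i<t}N_i, & \rho'_t&=\rank B[R'_t,G'_t].
\end{align*}
The space $\cA_t$ is spanned by the unit vectors of $M\setminus R_t$ and the columns $G_t$
of $A$. The same goes for $\cB_t$, $R'_t$, $G'_t$ and $B$. Therefore
\begin{equation}\label{e:dims}
  \dim\cA_t=\rho_t+\sum_{i\ge t}|O_i|,\qquad \dim\cB_t=\rho'_t+\sum_{i\le t}|O_i| .
\end{equation}

\begin{lemma}\label{l:narrow}
Let $I$ be a closest common base. For every integer $t$, each of the numbers $|I\cap N_t|$,
$|O_t\setminus I|$, $\rho_t$ and $\rho'_t$ is at most $k$.
\end{lemma}
\begin{proof}
The set $E$ is the disjoint union of $\{e:\alpha(e)\ge t+1\}$, $\{e:\beta(e)\le t\}$ and
$N_t$. By the conditions $(\mathrm{A}_i)$ and $(\mathrm{B}_i)$, the base $I$ has
$\dim\cA_{t+1}$ elements in the first part and $\dim\cB_t$ in the second. With
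\eqref{e:dims}, this gives $r=|I\cap N_t|+\rho_{t+1}+\rho'_t+|E\cap M|$. Equivalently,
\begin{equation}\label{e:flux}
  |I\cap N_t|+\rho_{t+1}+\rho'_t=|M\setminus E|\le k .
\end{equation}
Since $t$ is arbitrary, this bounds three of the four numbers. For the last one,
$(\mathrm{A}_t)$ and~\eqref{e:dims} give
$|I\cap O_t|+|I\cap N_t|=|O_t|+\rho_t-\rho_{t+1}$. So
$|O_t\setminus I|\le|I\cap N_t|+\rho_{t+1}\le k$.
\end{proof}

Let $P_t$ and $Q_t$ be any row basis and any column basis of $A[R_t,G_t]$. Let $P'_t$ and
$Q'_t$ be such bases of $B[R'_t,G'_t]$. All these sets have size at most $k$. They allow us
to express the conditions on $I$ by small minors of $A$ and $B$.

\begin{lemma}\label{l:local}
For $I\subseteq E$, put $D_t=O_t\setminus I$ and $J_t=I\cap N_t$. Then:
\begin{itemize}
  \item $(\mathrm{A}_t)$ holds if and only if $A[D_t\cup P_t,\,J_t\cup Q_{t+1}]$ is nonsingular;
  \item $(\mathrm{B}_t)$ holds if and only if $B[D_t\cup P'_t,\,J_{t-1}\cup Q'_{t-1}]$ is nonsingular.
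\end{itemize}
\end{lemma}
\begin{proof}
The unit vectors of $M\setminus R_{t+1}$ and the columns $Q_{t+1}$ of $A$ form a basis of
$\cA_{t+1}$. Moreover, $R_{t+1}=R_t\cup O_t$. So $(\mathrm{A}_t)$ holds if and only if the family
\begin{equation}\label{e:family}
  \big(u_e:e\in M\setminus(R_t\cup D_t)\big),\qquad\big(a_e:e\in J_t\cup Q_{t+1}\big)
\end{equation}
is a basis of $\cA_t$.

Consider the projection of $\cA_t$ onto the coordinates $(M\setminus R_t)\cup P_t$. The
restriction of a vector of $\cA_t$ to $R_t$ lies in the column space of $A[R_t,G_t]$, so it is
zero whenever it is zero on $P_t$. Hence the projection is injective, and by~\eqref{e:dims} it
is an isomorphism. Write the projections of the vectors~\eqref{e:family} as the columns of a
matrix. Removing each unit column together with its row leaves
$A[D_t\cup P_t,\,J_t\cup Q_{t+1}]$. This proves the first claim. The second is proved in the
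same way, using $R'_{t-1}=R'_t\cup O_t$ and $G'_t=G'_{t-1}\cup N_{t-1}$.
\end{proof}

\section{Overview of the remaining results}

\subsection{Answering a query}

To use Lemma~\ref{l:local} we first need the levels. These depend on $\Theta(r)$ coefficients
of each of $m$ vectors of series, and we cannot afford to compute them all. In
Section~\ref{s:levels} we project the vectors onto a random direction. The coefficients of the
resulting series are inner products with a single sequence of $O(r)$ vectors, which obeys a
linear recurrence. In a basis computed during the preprocessing, the recurrence is sparse apart
from a term of rank at most $k$. A binary search then finds each level using $O(\log r)$ inner
products.

In Section~\ref{s:report} we find the sets $P_t,Q_t,P'_t,Q'_t$ by random sketching. What remains
is to choose the small sets $\ldots,J_{t-1},D_t,J_t,D_{t+1},\ldots$ subject to one condition for
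each two consecutive sets. A backward pass summarizes the feasible continuations of each choice
by a matrix with at most $k$ columns. A forward pass then makes the choices, each by solving an
intersection problem in dimension at most $k$.

\subsection{Handling updates}

The oracle needs a common base, whereas a dynamic instance may have none. In
Section~\ref{s:dynamic} we pad the instance with dummy elements, of which only $O(1)$ change per
update. The oracle is rebuilt in the background once per $\Theta(k)$ updates.

Random values that persist between updates are used only to compute the dummies and the levels.
Both are uniquely determined by the history of updates and answers, so they reveal nothing about
these values. This way of dealing with an adaptive adversary was used for path reporting
in~\cite{KMS22}. All other random choices are made afresh for each answer.

\section{Computing the levels}\label{s:levels}

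In this section we show that, after $\Ot(mr^{\omega-1})$ preprocessing, the levels for a query
can be computed in $\Ot(mr^{\eta-1})$ time. We use the Frobenius form to access the powers of a
matrix quickly, as is done in the distance oracles of~\cite{KS23,BKP26}. We start with a standard
fact about it.

\begin{lemma}\label{l:companion}
Let $\Phi$ be as in Theorem~\ref{t:frobenius}, and let $\chi(z)=\det(\Id-z\Phi)$. For any
$u,v\in\F^r$, the polynomials $\chi(z)$ and $\chi(z)\cdot v^\top(\Id-z\Phi)^{-1}u$ can be computed
in $\Ot(r)$ time.
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ is a single block. It represents multiplication by $\lambda$ in
$\F[\lambda]/(f)$ in the basis $1,\lambda,\ldots,\lambda^{r-1}$, and $\chi$ is the reversal of $f$.
Let $u_j$ and $v_j$, $0\le j<r$, be the entries of $u$ and $v$. Then
$v^\top\Phi^tu=\sum_ju_jv_{t+j}$, where the sequence $(v_j)$ is extended by the linear recurrence
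with characteristic polynomial $f$. One power series division and $O(1)$ multiplications give
these values for all $t<r$. The desired polynomial has degree less than $r$, so it equals
$\chi(z)\sum_{t<r}(v^\top\Phi^tu)z^t \bmod z^r$.

In general, we obtain one fraction per block in this way. We add the fractions along a balanced
binary tree, without reducing them.
\end{proof}

\paragraph{Preprocessing.}
We perform the change of coordinates from Section~\ref{s:structure} and pick a random value $x_e$
for each $e\in E_0$. Let
\[
  X=\diag(x_e:e\in M),\qquad F=-X^{-1}\sum_{e\in E_0\setminus M}x_ea_eb_e^\top .
\]
The matrix $W$ of the unchanged instance is then $X(\Id-zF)$. We compute $T$ and $\Phi=T^{-1}FT$ by
Theorem~\ref{t:frobenius}. Finally, we store $T^{-1}X^{-1}$ and the vectors
\[
  \hat a_e=T^{-1}X^{-1}a_e,\qquad \hat b_e=T^\top b_e\qquad(e\in E_0).
\]
All this takes $\Ot(mr^{\omega-1})$ time.

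\paragraph{Reduction to a single row vector.}
Given a query, we pick random values $x_e$ for the inserted elements. We compute their new
coordinates and their vectors $\hat a_e,\hat b_e$ in $O(r^\eta)$ time, by Lemma~\ref{l:rect}.

We have $\alpha(e)=\val(\adj(W)a_e)-\val\det W$. These two valuations survive the substitution of
the values $x_e$ as long as one lowest-order coefficient of each stays nonzero. The coefficients
are polynomials in $x$ of degree at most $r$. So if the query is independent of the values $x_e$,
all the valuations survive with high probability. We assume this below, and let $W$ denote the
matrix after the substitution.

Let $\widehat W=T^{-1}X^{-1}WT$. Then $\widehat W^{-1}\hat a_e=T^{-1}W^{-1}a_e$, and this vector
has valuation $\alpha(e)$, since $T$ is a constant nonsingular matrix. Moreover,
\[
  \widehat W=\Id-z\Phi+U\Delta V^\top .
\]
Here the at most $k$ columns of $U$ and $V$ are the vectors $\hat a_e$ and $\hat b_e$ of the changed
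elements. The matrix $\Delta$ is diagonal. Its entry is $x_ez$ for an inserted element, $-x_e$ for a
deleted element of $M$, and $-x_ez$ for any other deleted element.

We pick a random vector $p\in\F^r$ and consider the row vector
\[
  q(z)=p^\top\widehat W^{-1}=\sum_{t\ge-r}q_tz^t .
\]
With high probability, $\alpha(e)=\min\{t:q_t\hat a_e\ne0\}$ for all $e\in E$.

\begin{lemma}\label{l:coefficients}
The vectors $q_{-r},\ldots,q_r$ can be computed in $\Ot(r^\eta)$ time.
\end{lemma}
\begin{proof}
Let $y=qU$ and $\Psi=(\Id-z\Phi)^{-1}$. The equation $q\widehat W=p^\top$ reads
\begin{equation}\label{e:driven}
  q\cdot(\Id-z\Phi)=p^\top-y\Delta V^\top .
\end{equation}
Multiplying~\eqref{e:driven} by $\Psi U$ gives the first of the two identities below. The second is
the matrix determinant lemma.
\begin{equation}\label{e:small}
  y\cdot(\Id+\Delta V^\top\Psi U)=p^\top\Psi U,\qquad
  \det\widehat W=\chi\cdot\det(\Id+\Delta V^\top\Psi U).
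\end{equation}

We first compute $y$. The entries of $\widehat W$ have degree at most one. Hence $\det\widehat W$ and
the entries of $y\cdot\det\widehat W=p^\top\adj(\widehat W)U$ are polynomials of degree at most $r$.
We obtain $\chi V^\top\Psi U$ and $\chi p^\top\Psi U$ from Lemma~\ref{l:companion}, and evaluate them
and $\chi$ at $3r+1$ distinct points. This takes $\Ot(k^2r)$ time. At least $r+1$ of the points are
roots of neither $\chi$ nor $\det\widehat W$. By~\eqref{e:small}, we can recognize such a point, and
evaluate $\det\widehat W$ and $y$ at it, in $O(k^\omega)$ time. Interpolation and power series division
then give the coefficients $s_{-r},\ldots,s_r$ of the row vector $y\Delta=\sum_{t\ge-r}s_tz^t$. The
time so far is $\Ot(k^\omega r)=\Ot(r^2)$.

Comparing coefficients in~\eqref{e:driven} yields
\[
  q_t=q_{t-1}\Phi+[t=0]\cdot p^\top-s_tV^\top,\qquad q_{-r-1}=0 .
\]
All the vectors $s_tV^\top$ come from one product of a $(2r+1)\times O(k)$ matrix and an $O(k)\times r$
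matrix, in $O(r^\eta)$ time. After that, each step of the recurrence takes $O(r)$ time.
\end{proof}

We finally pick random scalars $\gamma_i$ and compute the prefix sums
$\bar q_t=\sum_{i\le t}\gamma_iq_i$ in $O(r^2)$ time. With high probability, for all $e$ and $t$ we
have $\bar q_t\hat a_e\ne0$ if and only if $t\ge\alpha(e)$. So a binary search finds $\alpha(e)$ in
$O(r\log r)$ time. We arrive at the following.

\begin{lemma}\label{l:levels}
After $\Ot(mr^{\omega-1})$ preprocessing, the levels of all elements of $E$ can be computed in
$\Ot(mr^{\eta-1})$ time. For any query independent of the random values chosen in the preprocessing,
they are correct with high probability.
\end{lemma}

\section{Reporting a common base}\label{s:report}

In this section we complete the proof of Theorem~\ref{t:oracle}. The algorithms below use only fresh
random bits.

\subsection{Bases of nested submatrices}

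The matrices $A[R_t,G_t]$ have low rank, and their row sets grow while their column sets shrink. Such
families of submatrices are studied in the theory of quasiseparable matrices; see, e.g.,~\cite{PS18}.
We need the following fact about them.

\begin{lemma}\label{l:staircase}
Let $H$ be a matrix with one dimension at most $r$ and the other $O(m)$. Let
$R_1\subseteq\dots\subseteq R_\ell$ be sets of rows and $G_1\supseteq\dots\supseteq G_\ell$ sets of
columns, where $\ell=O(r)$. Suppose that $\rank H[R_t,G_t]\le k$ for all $t$. Then a row basis and a
column basis of every $H[R_t,G_t]$ can be found in $O(mr^{\eta-1})$ time, with high probability.
\end{lemma}
\begin{proof}
It is enough to find the column bases $Q_t$, since we can then transpose $H$ and reverse the order of
the indices. Put $G_{\ell+1}=Q_{\ell+1}=\emptyset$ and $K_t=G_t\setminus G_{t+1}$. The columns $Q_{t+1}$
span the columns $G_{t+1}$ on the rows $R_{t+1}$, and thus also on the rows $R_t$. So we may take for
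$Q_t$ any column basis of $H[R_t,Q_{t+1}\cup K_t]$.

Pick a random matrix $S$ with $k$ rows and with columns indexed by the rows of $H$. The column space of
$H[R_t,G_t]$ has dimension at most $k$, so with high probability $S[\cdot,R_t]$ is injective on it, for
every $t$. We can therefore compute $Q_t$ as a column basis of the \emph{sketch}
$S[\cdot,R_t]\cdot H[R_t,Q_{t+1}\cup K_t]$. We do so for $t=\ell,\ldots,1$.

The columns $K_t$ of the sketches are computed in advance, for all $t$ at once. To this end, in each
column of $K_t$ we replace the entries of $H$ outside $R_t$ by zeros, and we multiply $S$ by the resulting
matrix. By Lemma~\ref{l:rect}, this takes $O(mr^{\eta-1})$ time. The columns $Q_{t+1}$ are taken from the
previous sketch. We subtract from them the contribution of the rows $R_{t+1}\setminus R_t$, in
$O(k^2|R_{t+1}\setminus R_t|)$ time. Finding the basis takes $O((k+|K_t|)k^{\omega-1})$ time. Over all $t$,
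the last two steps cost $O(mk^2+rk^\omega)=O(mr)$.
\end{proof}

\subsection{Chains of nonsingular submatrices}

A \emph{chain} consists of sets $X_0,\ldots,X_\ell$ with $X_0=X_\ell=\emptyset$, and matrices
$C_0,\ldots,C_{\ell-1}$. The rows of $C_i$ are indexed by a disjoint union $X_i\cup K_i$, and its columns
by a disjoint union $X_{i+1}\cup L_i$. A \emph{solution} is a sequence of subsets $Y_i\subseteq X_i$ such
that every matrix $C_i[Y_i\cup K_i,\,Y_{i+1}\cup L_i]$ is nonsingular. The sizes $s_i=|Y_i|$ are the same in
all solutions, as they satisfy $s_0=0$ and
\[
  s_i+|K_i|=s_{i+1}+|L_i| .
\]
Finding a solution is a flow problem in a linking network~\cite{GIZ12}. We show that it can be solved
quickly when the flow is small.

\begin{lemma}\label{l:chain}
Suppose that a chain has a solution and that $s_i,|K_i|,|L_i|\le k$ for all $i$. Suppose also that
$\ell=O(r)$, $\sum_i|X_i|=O(m)$, and $\min(|X_i|,|X_{i+1}|)\le r$ for all $i$. Then, given access to the
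entries of the matrices $C_i$, a solution can be found in $\Ot(mr^{\eta-1})$ time, with high probability.
\end{lemma}
\begin{proof}
\emph{Backward pass.} For $i=\ell,\ldots,0$, we construct a matrix $Z_i$ with rows $X_i$ and $s_i$ columns.
Call a set $Y\subseteq X_i$ \emph{good} if $Z_i[Y,\cdot]$ is nonsingular. The matrix $Z_\ell$ is empty.
Given $Z_{i+1}$, pick random values $y=(y_e)_{e\in X_{i+1}}$ and form
\[
  H_i=\Big[\;C_i[\cdot,X_{i+1}]\cdot\diag(y)\cdot Z_{i+1}\ \Big|\ C_i[\cdot,L_i]\;\Big].
\]
This matrix has $s_i+|K_i|$ columns. By the Cauchy--Binet formula, for $Y\subseteq X_i$ of size $s_i$,
\begin{equation}\label{e:backward}
  \det H_i[Y\cup K_i,\cdot]
  =\sum_{Y'\subseteq X_{i+1},\ |Y'|=s_{i+1}}
   \det C_i[Y\cup K_i,\,Y'\cup L_i]\cdot\det Z_{i+1}[Y',\cdot]\cdot\prod_{e\in Y'}y_e .
\end{equation}
If $H_i[K_i,\cdot]$ does not have full row rank, the algorithm fails. Otherwise its kernel has dimension
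$s_i$. Let the columns of $\Gamma_i$ form a basis of this kernel, and put $Z_i=H_i[X_i,\cdot]\cdot\Gamma_i$.
Then $Y$ is good if and only if the determinant~\eqref{e:backward} is nonzero.

Fix a solution $(Y_i^*)$. The set $Y_\ell^*=\emptyset$ is good. If $Y_{i+1}^*$ is good, then for $Y=Y_i^*$
the right-hand side of~\eqref{e:backward} is a nonzero polynomial in $y$. So with high probability, step $i$
does not fail and $Y_i^*$ is good. By induction, with high probability no step fails and $Y_0^*=\emptyset$ is
good.

\emph{Forward pass.} We start with $Y_0=\emptyset$. Suppose that we have chosen a good set $Y_i$. Some term
of~\eqref{e:backward} is nonzero for $Y=Y_i$. Hence there is a good set $Y'\subseteq X_{i+1}$ for which
$C_i[Y_i\cup K_i,\,Y'\cup L_i]$ is nonsingular, and we want to find one.

In particular, $C_i[Y_i\cup K_i,L_i]$ has full column rank, so its left kernel has dimension $s_{i+1}$. Let the
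rows of $\Lambda_i$ form a basis of it. The matrix $C_i[Y_i\cup K_i,\,Y'\cup L_i]$ is nonsingular if and only if
$\Lambda_i\cdot C_i[Y_i\cup K_i,Y']$ is. Thus the sets $Y'$ that we are looking for are exactly the common bases of
the two $s_{i+1}\times|X_{i+1}|$ matrices
\[
  \Lambda_i\cdot C_i[Y_i\cup K_i,X_{i+1}]\qquad\text{and}\qquad Z_{i+1}^\top .
\]
We find one by Theorem~\ref{t:harvey} and take it as $Y_{i+1}$. The sets $Y_0,\ldots,Y_\ell$ form a solution.

\emph{Running time.} By Lemma~\ref{l:rect}, the product of $C_i[X_i,X_{i+1}]$ and $\diag(y)Z_{i+1}$ takes
$O((|X_i|+|X_{i+1}|)r^{\eta-1})$ time. The two kernels take $O(k^\omega)$ time. The remaining products and the call
to Theorem~\ref{t:harvey} take $\Ot((|X_i|+|X_{i+1}|)k^2+k^\omega)$ time. The sum over all $i$ is
$\Ot(mr^{\eta-1}+mk^2+rk^\omega)=\Ot(mr^{\eta-1})$.
\end{proof}

\subsection{The oracle}

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
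We use the preprocessing of Lemma~\ref{l:levels}. On a query, we first compute the levels. By
Lemma~\ref{l:narrow}, we can then apply Lemma~\ref{l:staircase} to the matrices $A[R_t,G_t]$ and, in the reverse
order, to the matrices $B[R'_t,G'_t]$, for $|t|\le r+1$. This gives the sets $P_t,Q_t,P'_t,Q'_t$.

Consider the chain whose sets are
\[
  N_{-r-1},\ O_{-r},\ N_{-r},\ O_{-r+1},\ \ldots,\ O_r,\ N_r .
\]
The first and the last of them are empty. Between $N_{t-1}$ and $O_t$ we place the matrix
$B[O_t\cup P'_t,\,N_{t-1}\cup Q'_{t-1}]^\top$. Between $O_t$ and $N_t$ we place the matrix
$A[O_t\cup P_t,\,N_t\cup Q_{t+1}]$. By Lemma~\ref{l:local}, the subsets $D_t\subseteq O_t$ and $J_t\subseteq N_t$ form
a solution if and only if
\[
  I=\bigcup_t\big((O_t\setminus D_t)\cup J_t\big)
\]
is a closest common base. So a solution exists, and by Lemma~\ref{l:narrow} its sets have size at most $k$. The sets of
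the chain partition $E$, and $|O_t|\le r$. Hence Lemma~\ref{l:chain} applies, and we report the resulting set $I$. The
query takes $\Ot(mr^{\eta-1})$ time.

It remains to consider adaptive queries. Let the \emph{ideal oracle} be the one that is given the true levels and
otherwise proceeds as above. It uses only the deterministic change of coordinates and fresh random bits, so its answers
are correct with high probability. Its interaction with the adversary is independent of all random values used in
Section~\ref{s:levels}. Fix this interaction. By Lemma~\ref{l:levels} and a union bound, with high probability the real
oracle computes the true levels for all queries in it. In that case, by induction on the number of queries, the real
interaction is identical to the ideal one.
\end{proof}

\section{Fully dynamic linear matroid intersection}\label{s:dynamic}

In this section we prove Theorem~\ref{t:dynamic} and Corollary~\ref{c:union}. We return to the original coordinates,
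with unit vectors $u_1,\ldots,u_r$. Let $\nu$ denote the current size of a maximum common independent set of $E$.

\subsection{Padding the instance}

A \emph{dummy} is an element whose two vectors are unit vectors. We will maintain a set $D$ of $r-\nu$ dummies such that
$E\cup D$ has a common base. A common base of $E\cup D$ has at most $\nu$ elements in $E$ and at most $r-\nu$ in $D$. So
it has exactly $\nu$ elements in $E$, and these form an optimal solution.

Each element receives a random value $\xi_e$ when it is inserted, and we store $\Omega=\sum_{e\in E}\xi_ea_eb_e^\top$.
By~\eqref{e:cb}, $\rank\Omega=\nu$ with high probability. We maintain a nonsingular submatrix $\Omega[R,S]$ of maximum
size. Faster ways of doing this under entry updates are known~\cite{BKZ26}, but a simple procedure is enough here. We also
keep a bijection $\sigma$ from the rows outside $R$ to the columns outside $S$, and we let $D$ consist of the pairs
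$(u_i,u_{\sigma(i)})$ for $i\notin R$. By~\eqref{e:cb}, there is a set $I\subseteq E$ for which both $A[R,I]$ and $B[S,I]$
are nonsingular. Then $I\cup D$ is a common base, as required.

Initially, $R$ and $S$ are the lexicographically first row basis and column basis of $\Omega$, and $\sigma$ is increasing.
We also store $\Omega[R,S]^{-1}$. This takes $O(mr^{\omega-1})$ time. An update adds a rank-one matrix $vw^\top$ to
$\Omega$, and is processed in two steps.
\begin{enumerate}
  \item If $\Omega[R,S]$ has become singular, it has corank one. In terms of the old inverse, its left kernel is spanned by
    $w[S]^\top\Omega[R,S]^{-1}$ and its right kernel by $\Omega[R,S]^{-1}v[R]$. Let $i\in R$ and $j\in S$ be the first
    nonzero positions of these two vectors. The adjugate of a matrix of corank one is a nonzero multiple of the outer product
    of its kernel vectors. So removing $i$ from $R$ and $j$ from $S$ makes the submatrix nonsingular again. We do that and set
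    $\sigma(i)=j$.
  \item While the Schur complement of $\Omega[R,S]$ in $\Omega$ is nonzero, we find its lexicographically first nonzero entry
    $(i,j)$, and add $i$ to $R$ and $j$ to $S$. The dummies using the row $i$ or the column $j$ are removed. If there were two
    of them, their other row and column are paired into a new dummy.
\end{enumerate}
The rank of $\Omega$ grows by at most one and $|R|$ drops by at most one, so the second step is performed at most twice. The
Schur complement can be applied to a vector, from either side, in $O(r^2)$ time. We find its first nonzero row by applying it
to a fresh random vector, and then compute that row.

To maintain the inverse, consider the $r\times r$ matrix that agrees with $\Omega$ on $R\times S$, has ones at the positions
$(i,\sigma(i))$, and is zero elsewhere. It is nonsingular after each step, and its consecutive versions differ by a matrix of
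rank $O(1)$. So its inverse, which contains $\Omega[R,S]^{-1}$, can be updated in $O(r^2)$ time by the Woodbury formula.

\begin{lemma}\label{l:padding}
The set $D$ can be maintained in $O(r^2)$ worst-case time per update, so that an update causes at most $8$ insertions and
deletions in $E\cup D$. For a sequence of polynomially many updates independent of the values $\xi_e$, with high probability
the sets $D$ are correct and equal to a fixed function of the updates made so far.
\end{lemma}
\begin{proof}
The update itself accounts for one change, the first step for at most one, and the second step for at most six. Every decision
above is determined by which of polynomially many minors of $\Omega$ vanish, or by the ranks of polynomially many submatrices.
Indeed, up to nonzero factors, the entries of the kernel vectors and of the Schur complement are minors. Consider the run in
which the $\xi_e$ are indeterminates. It is correct and depends on the updates alone. By the Schwartz--Zippel lemma, the real
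run makes the same decisions with high probability.
\end{proof}

\subsection{Rebuilding in the background}

\begin{proof}[Proof of Theorem~\ref{t:dynamic}]
We maintain a common base of the padded instance $E\cup D$, which has at most $2m$ elements, and report its intersection with
$E$. The first common base is found by Theorem~\ref{t:harvey}.

The updates are grouped into phases of length $\tau=\lceil r^\kappa\rceil$. An oracle of Theorem~\ref{t:oracle} built at
initialization serves the first two phases. At the end of phase $j\ge1$, we copy the padded instance and its current common
base in $O(mr)$ time. We build an oracle for this copy during phase $j+1$, spreading the work evenly over the updates, and use
it during phase $j+2$. An oracle in use is thus at most $2\tau$ updates old. By Lemma~\ref{l:padding}, the padded instance
differs from the one stored in the oracle by at most $16\tau=k$ changes. So after each update, a single query yields a common
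base. The worst-case time per update is
\[
  O(mr)+\Ot(mr^{\eta-1})+\Ot(mr^{\omega-1}/\tau)=\Ot\left(mr^{\eta-1}+mr^{\omega-1-\kappa}\right).
\]

Now let the adversary be adaptive. Consider the ideal run, in which the $\xi_e$ are indeterminates and all the oracles are
ideal. Its answers are correct with high probability. Its updates and answers are independent of the values $\xi_e$ and of the
random values used to compute the levels. Fix these updates and answers. By Lemmas~\ref{l:levels} and~\ref{l:padding}, with
high probability the real data structure obtains the same dummies and the same levels throughout. By induction on the number of
updates, it then gives the same answers and receives the same updates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:union}]
Give each present element $e$ a field element $\zeta_e$, distinct from those of the other present elements, and replace $e$ by
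copies $(e,1),\ldots,(e,q)$. The first vector of $(e,j)$ is the $j$-th vector of $e$, placed in the $j$-th block of
$\F^{qr}=(\F^r)^q$. Its second vector is $(1,\zeta_e,\ldots,\zeta_e^{qr-1})$. The first vectors of a set of copies are independent
if and only if, for each $j$, the elements occurring with index $j$ are independent in the $j$-th matroid. Such a set has at most
$qr$ copies. So, by the Vandermonde determinant, its second vectors are independent if and only if it has at most one copy of each
element. Each update translates to $q$ updates of this instance, to which we apply Theorem~\ref{t:dynamic}.
\end{proof}

\end{document}
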